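\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{step}{Step}

\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LH}{\widehat{\mathcal{L}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\ol}{\overline}
\newcommand{\sy}[1]{\langle #1\rangle}

\begin{document}

\title{Higher Lie Elements and Knuth Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In characteristic zero, the group algebra of the symmetric group $\Sym_n$ is the direct sum of the higher Lie modules $\Lie_\lambda$. For every partition $\lambda$ of $n$, an element of $\Lie_\lambda$ whose coefficients depend only on the Schensted $Q$-symbol is shown to lie in the Solomon descent algebra. The case $\lambda=(n)$ is due to Schocker. His description of the descent algebra as an intersection is also extended to all commutative rings. For the sum of the higher Lie modules with $r$ parts, the conclusion holds if $r\ge n/3+2$, and fails if $r=2$ and $n\ge4$.
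\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic zero, and let
$$
\PP=\bigoplus_{n\ge0}K\Sym_n
$$
be the convolution algebra of Malvenuto and Reutenauer (\cite{MR}). Three of its sub-algebras concern us: the Solomon descent algebra $\DD$ (\cite{Sol}), the coplactic algebra $\QQ$, spanned by the sums of permutations with a common $Q$-symbol (\cite{PoR}), and the algebra $\LL$ generated by the spaces $\Lie_n\subseteq K\Sym_n$ of Lie elements (\cite{PaR,Ble}). Schocker proved that
$$
\LL\cap\QQ=\DD ,
$$
by reducing this to the inclusion $\Lie_n\cap\QQ_n\subseteq\DD_n$ (\cite{Sch}).

The space $\Lie_n$ is one summand of Thrall's decomposition $K\Sym_n=\bigoplus_{\lambda\vdash n}\Lie_\lambda$ (\cite{Thr}). Here the \emph{higher Lie module} $\Lie_\lambda$ is spanned by the multilinear symmetrized products of Lie polynomials of degrees $\lambda_1,\lambda_2,\ldots$. Our main result extends Schocker's inclusion to all the summands.

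\begin{thm}\label{main}
$\Lie_\lambda\cap\QQ_n\subseteq\DD_n$ for every partition $\lambda$ of $n$. Consequently,
$$
\DD_n=\bigoplus_{\lambda\vdash n}(\Lie_\lambda\cap\QQ_n).
$$
\end{thm}

In general $\Lie_\lambda$ is far from being contained in $\LL$. For $\lambda=(2^k)$ it has dimension $1\cdot3\cdots(2k-1)$ and meets $\LL$ in a line. We know of no earlier extension of Schocker's theorem beyond $\LL$.

The second result removes the hypothesis on the coefficients. Over $\mathbb Z$, the algebra generated by the Lie elements does not contain $12\in\DD_2$, so it has to be enlarged. Write $\varphi(\pi)$ for the coefficient of $\pi$ in $\varphi$, extended linearly in $\pi$, and $\sh$ for the shuffle product. Let $\LH_n$ consist of those $\varphi\in K\Sym_n$ for which $\varphi(u\sh v)$ depends only on the standardizations of $u$ and $v$, where $uv\in\Sym_n$. Let $X_k\in\DD_n$ be the sum of the permutations with no descent other than $k$; thus $X_n=1$.

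\begin{thm}\label{ring}
Let $K$ be any commutative ring. For $\varphi\in K\Sym_n$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\varphi\in\DD_n$;
\item[\rm(ii)] $\varphi\in\LH_n\cap\QQ_n$;
\item[\rm(iii)] $X_k\varphi\in\QQ_n$ for $k=1,\ldots,n$.
\end{enumerate}
In particular, $\DD_n$ is the largest left $\DD_n$-module contained in $\QQ_n$.
\end{thm}

In characteristic zero, the definition of $\LH_n$ is in essence a characterization of $\LL$ due to Patras and Reutenauer (\cite{PaR}), and the equivalence of (i) and (ii) is Schocker's theorem. His reduction uses the Milnor--Moore theorem, which the proof in Section~\ref{shuffles} avoids. Theorem~\ref{main} follows from Theorem~\ref{ring} and the results of Section~\ref{higher}.

It is natural to ask whether several summands can be admitted at once. Let $\Lie_n^{(r)}$ be the sum of those $\Lie_\lambda$ for which $\lambda$ has $r$ parts. These are the eigenspaces of the riffle shuffle. In Section~\ref{sums} we prove

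\begin{thm}\label{euler}
In characteristic zero, the inclusion $\Lie^{(r)}_n\cap\QQ_n\subseteq\DD_n$ holds whenever $3r\ge n+6$. It fails for $r=2$ and every $n\ge4$.
\end{thm}

In particular, Theorem~\ref{main} becomes false for the sum of the two modules $\Lie_{(3,1)}$ and $\Lie_{(2,2)}$. The range $3\le r<n/3+2$ is left open.

\section{Descent, Coplactic, and Shuffle Relations}\label{relations}

This section collects the facts we need and reduces Theorem~\ref{main} to the results of the next two. To begin with, $K$ is any commutative ring.

Permutations are regarded as words in the letters of $[n]=\{1,\ldots,n\}$ and are composed from left to right. Thus right multiplication by $\tau_a=(a\;\,a+1)$ exchanges the letters $a$ and $a+1$, while
$$
(X_k\varphi)(uv)=\varphi(u\sh v)\qquad\text{if $u$ has length $\ell(u)=k$.}
$$
Given $\varphi\in K\Sym_n$, we always put
$$
\psi_a:=\varphi-\varphi\tau_a\qquad(a\in[n-1]).
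$$
Then $\psi_a\tau_a=-\psi_a$, and
\begin{equation}\label{square}
\psi_a-\psi_a\tau_b=\psi_b-\psi_b\tau_a\qquad\text{if }|a-b|\ge2.
\end{equation}
The \emph{witnesses} for $a$ are the elements of $\{a-1,a+2\}\cap[n]$. As $\DD_n=K\Sym_n$ for $n\le2$, we assume $n\ge3$, so that a witness always exists.

The following criteria are due to Blessenohl and Laue (\cite[4.2]{BL}) and to Knuth (\cite{Knu}), respectively. They describe generators of equivalence relations on $\Sym_n$, and therefore hold over any ring.

\begin{prop}\label{criteria}
$\varphi\in\DD_n$ if and only if $\psi_a(\pi)=0$ whenever some letter stands between $a$ and $a+1$ in $\pi$. Likewise, $\varphi\in\QQ_n$ if and only if $\psi_a(\pi)=0$ whenever a witness for $a$ stands between $a$ and $a+1$ in $\pi$.
\end{prop}

The substitution $i\mapsto n+1-i$ of letters is called \emph{reflection}. It preserves $\QQ_n$ and the higher Lie modules, and commutes with left multiplication.

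For a non-empty set $B$ of letters, let $\Lie(B)$ be the space of Lie polynomials in which each letter of $B$, and no other, occurs exactly once. We use two standard facts (see \cite{Reu}). First, for any $i\in B$, the left-normed brackets beginning with $i$ form a basis of $\Lie(B)$, and an element of $\Lie(B)$ is determined by its words beginning with $i$. Second, Lie polynomials are primitive for the coproduct dual to $\sh$. So if $\{B_1,\ldots,B_r\}$ is a set partition of $[n]$ and $f_i\in\Lie(B_i)$, then
\begin{equation}\label{unshuffle}
(f_1\cdots f_r)(u\sh v)=\Big(\prod_{i\in I}f_i\Big)(u)\cdot\Big(\prod_{i\notin I}f_i\Big)(v)
\end{equation}
if the letters of $u$ form the set $\bigcup_{i\in I}B_i$. The left side is zero if they do not form a union of blocks.

Clearly, $\varphi\in\LH_n$ if and only if
\begin{equation}\label{separated}
\psi_a(u\sh v)=0\qquad\text{whenever $a$ occurs in $u$ and $a+1$ in $v$.}
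\end{equation}
Hence \eqref{unshuffle} gives

\begin{prop}\label{together}
Suppose that each $\psi_a$ is a linear combination of products of Lie polynomials in which $a$ and $a+1$ occur in the same factor. Then $\varphi\in\LH_n$.
\end{prop}

This applies to $\varphi\in\DD_n$, for which $\psi_a$ is a combination of elements $u[a,a+1]v$. It also applies to a convolution product of Lie elements, that is, to the sum of the products $f_1\cdots f_r$ over all ways of distributing the letters among the factors, preserving their order within each factor. Indeed, $\tau_a$ permutes the terms which separate $a$ from $a+1$. Thus $\LH_n$ contains both $\DD_n$ and $\LL\cap K\Sym_n$.

\begin{prop}\label{split}
For distinct $i,j\in B$, the bracket induces an isomorphism
$$
\bigoplus\Lie(I)\otimes\Lie(J)\longrightarrow\Lie(B),
$$
where the sum is over all decompositions $B=I\sqcup J$ with $i\in I$, $j\in J$.
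\end{prop}

\begin{proof}
In a left-normed bracket beginning with $i$, distribute the letters following $j$ by means of the Jacobi identity. This shows surjectivity. Both sides are free of rank $(|B|-1)!$.
\end{proof}

Now let $K$ be a field of characteristic zero. Write $\sy{f_1,\ldots,f_r}$ for the average of the $r!$ products of the $f_i$. For a set partition $\Pi=\{B_1,\ldots,B_r\}$ of $[n]$, let $\Lie_\Pi$ be the span of these elements, where $f_i\in\Lie(B_i)$. By the Poincar\'e--Birkhoff--Witt theorem,
$$
K\Sym_n=\bigoplus_\Pi\Lie_\Pi,\qquad \Lie_\Pi\cong\Lie(B_1)\otimes\cdots\otimes\Lie(B_r),
$$
and $f_1\cdots f_r\equiv\sy{f_1,\ldots,f_r}$ modulo $\FF_{r-1}$, where $\FF_s:=\bigoplus_{|\Pi|\le s}\Lie_\Pi$. The component of $\varphi$ in $\Lie_\Pi$ is denoted by $\varphi^\Pi$. The module $\Lie_\lambda$ is the sum of the $\Lie_\Pi$ with $\Pi$ of \emph{type} $\lambda$, that is, with block sizes $\lambda_1,\lambda_2,\ldots$.

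\medskip
For the \textbf{proof of Theorem~\ref{main}}, let $\varphi\in\Lie_\lambda\cap\QQ_n$. Theorem~\ref{nodefect} below says that $\psi_a^\Pi=0$ unless $a$ and $a+1$ lie in one block of $\Pi$. Hence $\varphi\in\LH_n$ by Proposition~\ref{together}, and $\varphi\in\DD_n$ by Theorem~\ref{ring}. By a theorem of Garsia and Reutenauer (\cite{GR}), the projections of $K\Sym_n$ onto the summands $\Lie_\lambda$ are left multiplications by elements of the algebra $\DD_n$. So $\DD_n=\bigoplus_\lambda(\Lie_\lambda\cap\DD_n)$, and the second assertion follows.

\section{Coplactic Elements and Shuffles}\label{shuffles}

Here we prove Theorem~\ref{ring}. We have seen that (i) implies (ii). Assume (ii), and let a witness stand between $a$ and $a+1$ in $uv$. Either all three letters lie in the same factor $u$ or $v$, or \eqref{separated} applies. In both cases $\psi_a(u\sh v)=0$, which proves (iii).

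Now assume (iii). We follow the plan of \cite[Section~3]{Sch}, from which the reduction to words beginning with $a$ and the treatment of a single intermediate letter are adapted. An extremal choice replaces the case analysis carried out there.

If $a$ occurs in $u$ and $a+1$ in $v$, then a given witness stands between them in $uv$ or in $vu$. Hence \eqref{separated} holds. Write $\ol u$ for the reversal of $u$. For a letter $a$ and words $u,t$,
\begin{equation}\label{front}
uat=\sum_{u=u_1u_2}(-1)^{\ell(u_2)}\,u_1\sh a(\ol{u_2}\sh t).
\end{equation}
To see this, sort the words on the right by the part preceding $a$, and use the antipode identity $\sum_{s=s_1s_2}(-1)^{\ell(s_2)}s_1\sh\ol{s_2}=0$ for non-empty $s$.

Call $\pi\in\Sym_n$ \emph{$a$-bad} if $(X_k\psi_a)(\pi)\ne0$ for some $k$, that is, if $\psi_a(s\sh t)\neq0$ for some factorization $\pi=st$. Then $\pi\tau_a$ is $a$-bad too. Moreover, $a$ and $a+1$ lie in the same factor, and no witness stands between them.

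Suppose that $\varphi\notin\DD_n$. Let $m\ge1$ be the largest number of letters between $a$ and $a+1$ in an $a$-bad permutation, for any $a$. Let $\mathcal B_a$ be the set of $a$-bad permutations of the form $av(a+1)w$ with $\ell(v)=m$. We call $v$ the \emph{middle word}.

\begin{prop}\label{bad}
\begin{enumerate}
\item[\rm(i)] If a word $v$ of length $m$ stands between $a$ and $a+1$ in an $a$-bad permutation, then $v$ is the middle word of a member of $\mathcal B_a$.
\item[\rm(ii)] $\mathcal B_a$ is closed under reversal of the middle word.
\item[\rm(iii)] If $\pi\in\mathcal B_a$, $b\ge a+2$, and neither $\pi$ nor $\pi\tau_a$ is $b$-bad, then $\pi\tau_b\in\mathcal B_a$. In particular, $\mathcal B_a$ is closed under the coplactic relations whose three letters exceed $a+1$.
\item[\rm(iv)] $m\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $\psi_a(uav(a+1)w\sh t)\ne0$ for suitable $u,w,t$. By \eqref{front}, $\psi_a(av'(a+1)w'\sh t')\neq0$ for some $v',w',t'$ such that $v$ is a sub-word of $v'$. Maximality of $m$ gives $v'=v$.

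(ii) Apply \eqref{front} with $u=(a+1)\ol v$. By \eqref{separated}, only the term with empty $u_1$ contributes. So
\begin{align*}
\psi_a\big((a+1)\ol vaw\sh t\big)&=(-1)^{m+1}\psi_a\big(a(v(a+1)\sh w)\sh t\big)\\
&=(-1)^{m+1}\psi_a\big(av(a+1)w\sh t\big),
\end{align*}
again by maximality of $m$. The left side equals $-\psi_a(a\ol v(a+1)w\sh t)$.

(iii) Multiply \eqref{square} on the left by $X_k$ and evaluate at $\pi$.

(iv) Let $m=1$, and let $x$ be a letter. By \eqref{separated} and maximality,
\begin{align*}
0&=\psi_a\big((a+1)\sh axw\sh t\big)\\
&=\psi_a\big(((a+1)axw+a(a+1)xw+ax(a+1)w)\sh t\big).
\end{align*}
The first two terms cancel, since $\psi_a\tau_a=-\psi_a$. So every $\mathcal B_a$ is empty, contrary to (i).
\end{proof}

\begin{prop}\label{oneside}
The middle word of a member of $\mathcal B_a$ contains at most one letter $>a+1$ and at most one letter $<a$.
\end{prop}

\begin{proof}
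By reflection it is enough to treat the letters $>a+1$. Suppose that the middle word $v$ of $\pi\in\mathcal B_a$ contains $x$ and $y$, where $a+1<x<y$. Choose $\pi,x,y$ with $y-x$ minimal, and then with $x$ minimal. We may assume that $x$ precedes $y$.

Let $y>x+1$. Then $x+1,\ldots,y-1$ stand to the right of $v$. Consider the sequence $p_x,\ldots,p_y$ of the positions of $x,\ldots,y$. Its two smallest entries are $p_x<p_y$, and it is not increasing. Its insertion tableau therefore has at least two rows, and $p_x,p_y$ lie in the first. By Knuth's theorem, the sequence can be transformed by Knuth relations into the row word of this tableau, which begins with neither $p_x$ nor $p_y$. These moves are coplactic relations on $\pi$ among the letters $x,\ldots,y$. They produce a member of $\mathcal B_a$ whose middle word contains two of the letters $x+1,\ldots,y$, a contradiction.

Let $y=x+1$. Since $a+2$ is not in $v$, we have $x-1>a+1$, and $x-1$ stands to the right of $v$. Exchange $x-1$ and $x$, reverse the middle word, and exchange $x$ and $x+1$. The three letters appear successively in the orders
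$$
(x,x+1,x-1),\quad(x-1,x+1,x),\quad(x+1,x-1,x),\quad(x,x-1,x+1).
$$
So both exchanges are coplactic. The new middle word contains $x-1$ and $x$, again a contradiction.
\end{proof}

Thus $m=2$, and some $\mathcal B_a$ contains a permutation $\pi=ayx(a+1)w$ with $x<a$ and $y>a+2$. For this $a$, choose $y$ minimal, and put $b=y-1$. This letter occurs in $w$. In both $\pi$ and $\pi\tau_a$, at least two letters $<b$ stand between $b+1$ and $b$. By maximality of $m$ and Propositions \ref{bad}(i) and \ref{oneside}, neither permutation is $b$-bad. Hence $\pi\tau_b\in\mathcal B_a$, contrary to the choice of $y$. This proves Theorem~\ref{ring}.

\section{Coplactic Higher Lie Elements}\label{higher}

From now on, $K$ is a field of characteristic zero. A \emph{defect} of $\varphi\in K\Sym_n$ is a pair $(a,\Pi)$ such that $a$ and $a+1$ lie in different blocks of $\Pi$ and $\psi_a^\Pi\neq0$. We have to show that a coplactic element of $\Lie_\lambda$ has no defect. The mechanism is visible in degree four.

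\begin{example}
Let $\xi=2143+2413+3142+3412-\frac16\sum_{\pi\in\Sym_4}\pi\in\QQ_4$. The components of $\xi-\xi\tau_1$ which separate $1$ from $2$ add up to
$$
\big[\,\sy{1,[2,4]}-\sy{[1,4],2},\,3\,\big].
$$
The witness $3$ is bracketed with each factor in turn. Since the factors have different degrees, both types $(3,1)$ and $(2,2)$ occur.
\end{example}

In what follows, $f_i$ denotes a Lie polynomial containing the letter $i$, and $g$ a list of further Lie polynomials. For a letter $z$, define a linear map $\partial_z\colon\Lie_n^{(r+1)}\to\Lie_n^{(r)}$ by
$$
\partial_z\sy{g_1,\ldots,g_r,f_z}:=[\sy{g_1,\ldots,g_r},f_z]=\sum_{i=1}^r\sy{g_1,\ldots,[g_i,f_z],\ldots,g_r}.
$$

\begin{prop}\label{key}
Let $a,b,z$ be distinct letters, and let $\psi\in\Lie_n^{(r)}$ vanish on all words in which $z$ stands between $a$ and $b$. There is a unique $\kappa\in\Lie_n^{(r+1)}$, supported on set partitions with $a,b,z$ in three different blocks, such that $\partial_z\kappa$ is the sum of the components of $\psi$ which separate $a$ from $b$.
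\end{prop}

\begin{proof}
Group the components according to the partition they induce on $\{a,b,z\}$, and indicate this by a subscript. By Proposition~\ref{split}, there is a unique $\kappa$ with the prescribed support such that $(\partial_z\kappa)_{az|b}=\psi_{az|b}$. Put $\rho=\psi-\partial_z\kappa$. We must show that $\rho_{a|bz}=\rho_{a|b|z}=0$.

Let $\omega$ be the projection which retains the words having $azb$ as a sub-word and deletes all others. It annihilates $\psi$, $\partial_z\kappa$ and $\rho_{ab|z}$. Hence
\begin{equation}\label{three}
\omega(\rho_{abz})+\omega(\rho_{a|bz})+\omega(\rho_{a|b|z})=0 .
\end{equation}
Using left-normed brackets and the Jacobi identity, write
\begin{align*}
\rho_{abz}&=\sum\nolimits_1\sy{[[f_a,f_z],f_b],g}+\sum\nolimits_2\sy{[[f_a,f_b],f_z],g},\\
\rho_{a|bz}&=\sum\nolimits_3\sy{f_a,[f_z,f_b],g}.
\end{align*}
The second sum is annihilated by $\omega$. Furthermore,
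\begin{align*}
\omega(\rho_{abz})&\equiv\sum\nolimits_1\sy{f_a,f_z,f_b,g}&&\bmod\FF_{r+1},\\
\omega(\rho_{a|bz})&\equiv\tfrac12\sum\nolimits_3\sy{f_a,f_z,f_b,g}&&\bmod\FF_r,\\
\omega(\rho_{a|b|z})&\equiv\tfrac16\,\rho_{a|b|z}&&\bmod\FF_{r-1}.
\end{align*}
The products on the right have $r+2$, $r+1$ and $r$ factors, respectively. So \eqref{three} forces $\sum_1\sy{f_a,f_z,f_b,g}=0$. The corresponding tensors vanish, hence so does the first sum in $\rho_{abz}$, and $\omega(\rho_{abz})=0$. The same argument now gives $\rho_{a|bz}=0$, and then $\rho_{a|b|z}=0$.
\end{proof}

Let $\varphi\in\Lie_n^{(r)}\cap\QQ_n$, and let $z$ be a witness for $a$. Proposition~\ref{key} applies to $\psi_a$ with $b=a+1$ and yields an element $\kappa_{a,z}$. A set partition $\Theta$ with $\kappa_{a,z}^\Theta\ne0$ is called a \emph{source} for $(a,z)$. Its blocks containing $a$, $a+1$, $z$ are denoted by $A$, $A'$, $Z$.

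\begin{cor}\label{sources}
Let $z$ be any witness for $a$.
\begin{enumerate}
\item[\rm(i)] If $(a,\Pi)$ is a defect, then $\Pi$ arises from a source for $(a,z)$ by merging $Z$ with another block.
\item[\rm(ii)] In any source, merging $Z$ with $A$ gives a defect, and so does merging $Z$ with $A'$.
\item[\rm(iii)] In any source, $|A|+|A'|\ge3$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is clear, and Proposition~\ref{split} excludes cancellation in (ii). Uniqueness gives $\kappa_{a,z}\tau_a=-\kappa_{a,z}$. If $|A|=|A'|=1$, then $\tau_a$ fixes $\Lie_\Theta$ pointwise, so $\kappa_{a,z}^\Theta=0$.
\end{proof}

For the rest of this section, let $\varphi\in\Lie_\lambda\cap\QQ_n$. All defects are then of type $\lambda$. They are excluded in four steps.

\begin{step}\label{s1}
Let $(a,\Pi)$ be a defect, and let $P,Q$ be the two blocks meeting $\{a,a+1\}$, where $|P|\ge|Q|$. Then $|Q|\ge2$, and each witness for $a$ lies in a block larger than $Q$. If $|P|>|Q|$, this block is $P$.
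\end{step}

\begin{proof}
Take a source as in Corollary~\ref{sources}(i). Merging $Z$ with two different blocks gives the same type only if these blocks have the same size. So $A$, $A'$ and the block merged with $Z$ in $\Pi$ have a common size $q$, and $q\ge2$ by (iii). Thus $|Q|=q$, and the witness lies in a block of size $q+|Z|$. Finally, $|P|>q$ only if $Z$ is merged with $A$ or $A'$.
\end{proof}

A defect with $|P|>|Q|$ is called \emph{skew}, with \emph{large block} $P$ and \emph{small block} $Q$. If there is any defect, there is a skew one, by Corollary~\ref{sources}(ii).

Let $(a,\Pi)$ be skew, and let $z$ be a witness. Decompose the tensor factor $\Lie(P)$ of $\Lie_\Pi$ as in Proposition~\ref{split}, with respect to $z$ and the letter in $P\cap\{a,a+1\}$. Call $Z\subset P$ \emph{movable} if $z\in Z$ and $\psi_a^\Pi$ has a non-zero component in the summand belonging to $[\Lie(P\setminus Z),\Lie(Z)]$. This means that splitting $P$ into $P\setminus Z$ and $Z$ gives a source. Therefore:
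\begin{quote}
If $Z$ is movable, then $|P\setminus Z|=|Q|$, and transferring $Z$ from $P$ to $Q$ gives a skew defect with large block $Q\cup Z$.
\end{quote}
By Step~\ref{s1}, a movable set contains all witnesses. In particular, the notion does not depend on $z$.

The \emph{gap} of a skew defect is the least $d\ge1$ such that $a-d$ or $a+1+d$ is a letter outside $P$. By Step~\ref{s1}, it exists and is at least $2$. Note that $(a,\Pi\tau_a)$ is a skew defect with the same gap.

\begin{step}\label{s2}
Let $(a,\Pi)$ be a skew defect of least possible gap $d$, and put $b=a+d$. Assume that $a\in Q$ and that $b+1$ lies in a block $R\ne P$. Then $\psi_a^\Pi=\psi_b^\Pi$, the pair $(b,\Pi)$ is a skew defect with large block $P$, and $d=2$.
\end{step}

\begin{proof}
The letters $a+1,\ldots,b$ lie in $P$. The pair $(a,\Pi\tau_b)$ is not a defect, since it would be skew of smaller gap. So \eqref{square} gives
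$$
0\ne\psi_a^\Pi=\psi_b^\Pi-\psi_b^{\Pi\tau_a}\tau_a .
$$
In both $\Pi$ and $\Pi\tau_a$, the witness $b-1$ for $b$ lies in a block of size at most $|P|$. If $|R|\ge|P|$, both terms on the right would vanish by Step~\ref{s1}. Hence $|R|<|P|$. Now $(b,\Pi\tau_a)$ is not a defect either, since it would be skew with $a+1$ outside the large block. This proves the first two assertions.

Every movable set for $(a,\Pi)$ contains $a+2,\ldots,b$, for otherwise its transfer would lower the gap. Likewise, every movable set for $(b,\Pi)$ contains $a+1,\ldots,b-1$. Expand $\psi_a^\Pi$ with respect to a basis of the tensor factors other than $\Lie(P)$, and let $f\in\Lie(P)$ be a non-zero coefficient.

Suppose that $d\ge3$. In the words of $f$, the letter $a+1$ never stands between $a+2$ and $b$, and the letter $b$ never stands between $a+1$ and $a+2$. So no word of $f$ begins with $a+2$. This forces $f=0$, a contradiction.
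\end{proof}

Call a skew defect $(a,\Pi)$ \emph{tight} if $a\in Q$ and $a+3$ is a letter outside $P$. Step~\ref{s2} applies to every tight defect. It also shows that, if $\varphi$ has a defect, then $\varphi$ or its reflection has a tight one.

\begin{step}\label{s3}
Let $(a,\Pi)$ be tight, let $C$ be movable, and put $B=P\setminus C$. Then $a+3\in Q$ and $|B|=|C|=|Q|$. Moreover, $a-1\in C$ if $a>1$, and $a+4\in B$ if $a+4\le n$.
\end{step}

\begin{proof}
Let $R$ be the block of $a+3$. We have $\psi_a^\Pi=\psi_{a+2}^\Pi$. For both defects, the movable sets are read off from the decomposition of $\Lie(P)$ with respect to $a+1$ and $a+2$. So $B$ is movable for $(a+2,\Pi)$. This gives $|B|=|Q|$, $|C|=|R|$, and the last assertion.

It remains to show $R=Q$. Since $n\ge|B|+|C|+|Q|\ge6$, one of $a-1$, $a+4$ is a letter. Reflection interchanges the roles of the two defects, so we may assume $a+4\le n$. Suppose that $R\ne Q$. Transfer $C$ to $Q$ and apply $\tau_a$. The result is a tight defect whose small block $B\tau_a$ contains $a+4$. This contradicts the last assertion.
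\end{proof}

Some notation is needed for the final step. Let $\lambda$ have $r$ parts. A \emph{frame} $T$ consists of three \emph{main words} $u,v,w$ of equal length and $r-2$ further words $t_3,\ldots,t_r$, all non-empty, which together contain each letter once. For $\chi\in\Lie_\lambda$, let $\chi(u|vw)$ be the coefficient of $u\otimes vw\otimes t_3\otimes\cdots\otimes t_r$ in $\chi^\Pi$, where $\Pi$ consists of the letter sets of these $r$ words.

Suppose that one of the letters $i,i+1$ lies in $u$ and the other in $v$. Then
\begin{equation}\label{kdef}
k_i(T):=\psi_i(u|vw)=\psi_i(v|uw)=-\psi_i(u|wv).
\end{equation}
Indeed, none of the three values is non-zero unless the letters of $w$ form a movable set, so all vanish if $w$ misses a witness. Otherwise each of them is the coefficient of $u\otimes v\otimes w\otimes t_3\otimes\cdots\otimes t_r$ in $\kappa_{i,z}$, for any witness $z$.

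Thus $k_i(T)$ is defined whenever $i$ and $i+1$ lie in different main words, and $k_i(T\tau_i)=-k_i(T)$. The following rules hold.
\begin{enumerate}
\item[(R1)] If $k_i(T)\ne0$, the witnesses for $i$ lie in the main word containing neither $i$ nor $i+1$.
\item[(R2)] Let $i$ and $i+3$ lie in the same main word. If one of $k_i(T)$, $k_{i+2}(T)$ is defined and non-zero, then both are, and $k_{i+2}(T)=-k_i(T)$. In this case $i+4$ lies in the word of $i+1$, and $i-1$ in the word of $i+2$, as far as these letters exist.
\end{enumerate}
Rule (R1) has just been noted. For (R2), let $k_i(T)\ne0$, with $i,i+3$ in $u$ and $i+1$ in $v$. Then $i+2$ is in $w$. Step~\ref{s2} and \eqref{kdef} give $k_i(T)=\psi_{i+2}(u|vw)=-k_{i+2}(T)$, and the rest follows from (R1). The case $k_{i+2}(T)\ne0$ follows by reflection.

\begin{step}\label{s4}
There is no tight defect.
\end{step}

\begin{proof}
Let $(a,\Pi)$ be tight. Shift the alphabet so that $a=1$; it is now an interval of $n\ge6$ integers. By Step~\ref{s3}, there is a frame $T$ such that
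\begin{equation}\label{frame}
k_1(T)\neq0,\qquad 1,4\text{ lie in }u,\quad 2\text{ lies in }v,\quad 3\text{ lies in }w .
\end{equation}

We may assume that $6$ is a letter. If $-1$ is a letter, this is achieved by the reflection $i\mapsto5-i$, since $k_3(T)\neq0$. If neither $6$ nor $-1$ is a letter, the alphabet is $\{0,\ldots,5\}$. Reversing a word of length two only changes the sign of $k_1(T)$, so we may then take $T=\{14,25,03\}$. Here $T\tau_1=T\tau_4$, and \eqref{square} gives $2k_1(T)=2k_4(T)$. The reflection $i\mapsto6-i$ now yields a frame satisfying \eqref{frame} on the alphabet $\{1,\ldots,6\}$.

By (R2), the letter $5$ lies in $v$. There are three cases.

\textbf{case 1.} $6$ lies in neither $v$ nor $w$. Let $\Pi$ be the set partition belonging to $(u|vw)$. In both $\Pi$ and $\Pi\tau_1$, the block of the witness $4$ is smaller than the block of $5$. If either partition gave a defect for $5$, then by Step~\ref{s1} the block of $6$ would be smaller still. The defect would be skew with $4$ outside its large block, which is impossible. So \eqref{square} gives $k_1(T\tau_5)=k_1(T)\neq0$. This contradicts (R2), since $2$ and $5$ lie in different words of $T\tau_5$.

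\textbf{case 2.} $6$ lies in $v$. By (R1), $k_4(T)=k_4(T\tau_1)=0$. So \eqref{square} gives $k_1(T\tau_4)=k_1(T)$. The frame $T\tau_4\tau_1$ therefore satisfies \eqref{frame}, with $1$, $4$ and $6$ in one word. This was excluded in case~1.

\textbf{case 3.} $6$ lies in $w$. Applying (R2) twice gives $k_5(T)=-k_3(T)=k_1(T)$. On the other hand, evaluating \eqref{square} for the indices $1$ and $5$ at $(v|uw)$ gives
$$
k_1(T)-k_1(T\tau_5)=-k_5(T)+k_5(T\tau_1).
$$
In both $T\tau_5$ and $T\tau_1$, the letters $2$ and $5$ lie in different words. By (R2), with $i=1$ and $i=3$ respectively, $k_1(T\tau_5)=k_5(T\tau_1)=0$. Hence $k_1(T)=-k_1(T)$, a contradiction.
\end{proof}

Steps \ref{s2} and \ref{s4} yield the result used in Section~\ref{relations}.

\begin{thm}\label{nodefect}
No element of $\Lie_\lambda\cap\QQ_n$ has a defect.
\end{thm}

\section{Sums of Higher Lie Modules}\label{sums}

It remains to prove Theorem~\ref{euler}. Let $\varphi\in\Lie_n^{(r)}\cap\QQ_n$, where $r\le n$ and $3r\ge n+6$. By Proposition~\ref{together} and Theorem~\ref{ring}, it suffices to show that $\varphi$ has no defect. Take a counterexample with $n$ minimal, and let $p$ be the largest size of any block in any defect. Corollary~\ref{sources} gives $p\ge3$.

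Let $\Pi$ be any set partition with a block $P$ of size $p$. Suppose that exactly one of $b,b+1$ lies in $P$, and that some witness $z$ for $b$ lies outside $P$. Then $(b,\Pi)$ is not a defect. For otherwise $P$ would be the block $A$ or $A'$ of a source, and $P\cup Z$ would be a block of a defect. So $\varphi^\Pi\tau_b=\varphi^{\Pi\tau_b}$.

Encode $P$ by the word whose $i$-th entry is $0$ if $i\in P$, and $1$ otherwise. The exchanges just described are the moves
$$
110\longleftrightarrow101\longleftrightarrow011 .
$$
The word has $n-p\ge r-1\ge n/3+1$ ones, so it contains $11$ or $101$. A run of two or more ones can be moved past a zero in either direction, and can thus collect all the other ones. Hence the word can be transformed into $1^{n-p}0^p$. It follows that
$$
\varphi^\Pi\sigma_P=\varphi^{\Pi\sigma_P},
$$
where the permutation $\sigma_P$ is increasing on $P$ and on its complement, and maps the complement onto $[n-p]$.

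Now let $(a,\Pi)$ be a defect with such a block $P$. If $P$ contained $a$ or $a+1$, then $\sigma_{P\tau_a}=\tau_a\sigma_P$ would give $\psi_a^\Pi=0$. So $P$ contains neither, and $(a\sigma_P,\Pi\sigma_P)$ is a defect. We may therefore assume $P=\{n-p+1,\ldots,n\}$.

Let $t$ be a linear combination of arrangements of $P$ on which all symmetrized products of two or more Lie polynomials vanish. Every linear form on $\Lie(P)$ is given by such a $t$. Define $\varphi'\in K\Sym_{n-p}$ by $\varphi'(s)=\varphi(s\sh t)$. This element is coplactic, by Proposition~\ref{criteria}. By \eqref{unshuffle}, it arises from $\varphi$ on replacing $\sy{f,g}$ by $f(t)\sy{g}$ for $f\in\Lie(P)$, and discarding the components which do not have $P$ as a block. So $\varphi'\in\Lie_{n-p}^{(r-1)}$, and $\varphi'$ has a defect for suitable $t$. Since $3(r-1)\ge(n-p)+6$, this contradicts the choice of $n$.

For the second assertion, return to the element $\xi$ of the Example. It is coplactic, since $2143$, $2413$, $3142$, $3412$ are the permutations of shape $(2,2)$. Reversal of words acts on $\Lie_n^{(r)}$ as $(-1)^{n-r}$ and fixes $\xi$, so $\xi\in\Lie_4^{(2)}\oplus\Lie_4^{(4)}$. The coefficients of $\xi$ sum to zero, whence $\xi\in\Lie_4^{(2)}$. Put $\xi_4=\xi$ and
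$$
\xi_n:=\sum_{x\in[n]}[\xi_{n-1}^{(x)},x]\qquad(n>4),
$$
where $\xi_{n-1}^{(x)}$ is $\xi_{n-1}$ rewritten on the ordered alphabet $[n]\setminus\{x\}$. Then $\xi_n\in\Lie_n^{(2)}$. Also $\xi_n\in\QQ_n$, as it is the commutator of $\xi_{n-1}$ and $1\in\Sym_1$ in the convolution algebra $\QQ$.

The permutations $24135\ldots n$ and $14235\ldots n$ have the same descent set. After deletion of their first letters they have the same standardization. By induction, their coefficients in $\xi_n$ differ by $1$. So $\xi_n\notin\DD_n$, and Theorem~\ref{euler} is proved.

\begin{remark}
The symmetrization in Theorem~\ref{main} cannot be replaced by an arbitrary ordering of the factors by degree. The elements $k[i,j]l+l[i,j]k$, where $\{i,j,k,l\}=[4]$, span a right ideal isomorphic to $\Lie_{(2,1,1)}$. It contains $2[1,4]3+3[1,4]2$, which is, up to sign, the element of $\QQ_4\setminus\DD_4$ exhibited at the end of \cite{Sch}.
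\end{remark}

We do not know whether $r=2$ is the only value for which $\Lie_n^{(r)}\cap\QQ_n$ can fail to lie in $\DD_n$.

\end{document}
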